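\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title{The degree of the inflectional locus of a scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\mathbb P^N$ be a scroll of dimension $n$ and degree $d$ over a
smooth variety of dimension $m\ge2$, and let $k\ge 2$. Lanteri, Mallavibarrena
and Piene computed the class of the $k$th inflectional locus $\Phi_k$ of $X$.
Under their assumptions, we prove that
$\deg\Phi_k\ge\frac1m\binom{m+k-1}{k}d$ whenever $d>Ck^m$, where $C$ depends
only on $n$. The threshold is within a factor depending only on $n$ of the least
possible degree. Hence, in each $\mathbb P^N$, the uninflected scrolls to which
their formula applies lie in finitely many families, whatever the base and the
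order of osculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^N=\mathbb P(V)$ be a smooth complex scroll of dimension
$n$ and degree $d$ over a smooth projective variety $Y$ of dimension $m$, and
let $\mathcal L=\mathcal O_X(1)$. The $k$th osculating spaces of $X$ are given by
the jet map $j_k\colon V_X\to\mathcal P^k_X(\mathcal L)$. Because the fibers of
$X$ are linear, the generic rank $s_k$ of $j_k$ is at most
\[\textstyle r_k=(n-m)\binom{m+k-1}{m}+\binom{m+k}{m}.\]
The points where the rank is less than $s_k$ form the inflectional locus
$\Phi_k$, and $X$ is uninflected if there are none.

Suppose that $s_k=r_k$, that $\ell:=N+2-r_k$ lies between $1$ and $n$, and that
$\Phi_k$ is empty or of codimension $\ell$. The main theorem of Lanteri,
Mallavibarrena and Piene \cite[Theorem 3]{LMP2} expresses $[\Phi_k]$ through
$c_1(\mathcal L)$ and the Chern classes of $Y$ and of the vector bundle defining
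$X$. For $m=1$ the same authors had deduced from such a formula that only
balanced rational normal scrolls are uninflected \cite{LMP1}; see \cite{Hi} for
later work on this case, and \cite{BF} for criteria forcing inflectional points
on other varieties. For $m\ge2$ the expression has many terms of both signs, and
it does not show how large the class is, or whether it vanishes. In \cite{LMP2}
these questions are treated for abelian bases and, when $k=2$, for $\ell=1$ and
for some special surfaces and threefolds $Y$. For instance,
$\deg\Phi_2\ge3d$ for threefold scrolls in $\mathbb P^8$ outside four listed
cases \cite[Theorem 11]{LMP2}.

Here we give an estimate valid for all $n>m\ge2$, all $k\ge2$, all $\ell$ and all
bases. Our main result, Theorem \ref{main}, provides a constant $C$ depending
only on $n$ such that, under the assumptions above,
\begin{equation}\label{intro}
\deg\Phi_k\ \ge\ \frac1m\binom{m+k-1}{k}\,d,
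\end{equation}
unless $Y$ is rationally connected and $d\le Ck^m$. With the same exceptions, it
determines $\deg\Phi_k$ up to a factor bounded in terms of $n$ and $k$. Every
scroll with $s_k=r_k$ has degree at least $(k-1)^m$, so the exceptions have
nearly the least possible degree. Some exceptions to (\ref{intro}) do occur, and
for $k=2$ its coefficient cannot be multiplied by $4$ (Examples 2 and 3).

It follows that, in a given $\mathbb P^N$, the uninflected scrolls with $s_k=r_k$
and $\ell\le n$ lie in finitely many families (Corollary \ref{finite}). One
expects that there are none at all when $m\ge2$. We do not prove this: the
constant $C$ can be computed from the proof, but it is far too large to permit a
check of the remaining cases.

The proof does not expand the Chern class formula. We show instead that the
osculating bundle is big, in a quantitative form (Theorem \ref{big}). If this
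fails, it fails on some movable curve class, and we prove that all
Harder--Narasimhan slopes of $T_Y$ with respect to that class are then large,
proceeding from the largest slope to the smallest. Each step uses effective
divisors built from resultants, together with a degree bound for the leaves of
the foliation found in the previous step. The last step bounds the degree of $Y$.

Section \ref{scrolls} fixes the setting, and Section \ref{foliations} contains
what we need on foliations. Section \ref{divisor} treats the case $\ell=1$.
Theorem \ref{big} is proved in Section \ref{effective}, and the main result and
its consequences in Section \ref{general}.

\section{Scrolls}\label{scrolls}

Throughout, $n>m\ge2$ and $k\ge2$. Projective bundles parametrize rank one
quotients. We write $\pi\colon X=\mathbb P(\mathcal V)\to Y$ for the projection,
where $\mathcal V=\pi_*\mathcal L$ has rank $r=n-m+1\ge 2$. We often omit
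pullbacks from the notation. A $\mathbb Q$-divisor is called effective if a
positive multiple of it has a nonzero section. For $p\ge1$ set
\[\textstyle \nu_p=\binom{p+k-1}{p},\qquad w_p=1+\frac{r(k-1)}{p+1}.\]
Note that $\nu_m/k=\frac1m\binom{m+k-1}{k}$ and $w_m\le nk$.

In base and fiber coordinates $(u,v)$ centered at $x\in X$, a local section of
$\mathcal V$ becomes a function $a(u)+\sum b_j(u)v_j$. Its $k$-jet at $x$ records
the $k$-jet of $a$ and the $(k-1)$-jets of the $b_j$. So the natural map
$\pi^*\mathcal P^k_Y(\mathcal V)\to\mathcal P^k_X(\mathcal L)$ has kernel
$\pi^*S^k\Omega_Y\otimes\mathcal V'$, where
$\mathcal V'=\ker(\pi^*\mathcal V\to\mathcal L)$. Its image is a subbundle
$\mathcal F_k$ of rank $r_k$, the \emph{osculating bundle}, and $j_k$ factors
through it. The bundle $\mathcal F_k$ maps onto
$\pi^*\mathcal P_Y^{k-1}(\mathcal V)$. It also maps onto $\mathcal F_{k-1}$, with
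kernel
\begin{equation}\label{T}
\mathcal T_k=(\pi^*S^{k-1}\Omega_Y\cdot\Omega_X)\otimes\mathcal L
\ \subset\ S^k\Omega_X\otimes\mathcal L .
\end{equation}

\emph{From now on we assume that $s_k=r_k$}, that is, that
$V_X\to\mathcal F_k$ is generically surjective. Then also $s_2=r_2$, and
$\mathcal F_k^\vee$ is the bundle $\mathcal E_k$ of \cite{LMP2}. Let $\xi$ be the
tautological class on $\mathbb P(\mathcal F_k)$, and let
$\sigma_j=[c(\mathcal F_k^\vee)^{-1}]_j$, which is the pushforward of
$\xi^{r_k-1+j}$ to $X$. If $\ell=N+2-r_k\le n$ and $\Phi_k$ is empty or of
codimension $\ell$, then \cite[Theorem 3]{LMP2} states that $\Phi_k$, with its
determinantal scheme structure, has class
\begin{equation}\label{class}
[\Phi_k]=\sigma_\ell=\Big[\prod_{i=0}^{k-1}c(S^iT_Y\otimes\mathcal V^\vee)^{-1}\
c(S^kT_Y\otimes\mathcal L^{-1})^{-1}\Big]_\ell .
\end{equation}

We shall work with the divisor classes
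\[L=c_1(\mathcal L),\quad D=c_1(\mathcal V),\quad A=K_X+2nL,\quad
H=K_Y+(m+2)D.\]
By the cone theorem \cite{Mo}, $K_X+(n+1)L$ and $K_Y+(m+1)D$ are nef. Hence $A-L$
and $H-D$ are nef, $A$ is ample on $X$, and $H$ is ample on $Y$. The canonical
bundle formula gives
\begin{equation}\label{A}
A=K_Y+D+(2n-r)L=H-(m+1)D+(2n-r)L .
\end{equation}

Two standard positivity results will be used. The first is Siu's inequality
\cite[Theorem 2.2.15]{La}: if $P$ and $Q$ are nef $\mathbb Q$-divisors on a
projective variety of dimension $i$ and $P^i>iP^{i-1}Q$, then $P-Q$ is big. The
second concerns the Schur polynomials $S_\lambda(\mathcal W)$ in the Chern roots
of a nef vector bundle $\mathcal W$. Their products with nef divisors are
nonnegative on every subvariety \cite[Section 8.3]{La}. Moreover
\begin{equation}\label{schur}\textstyle
c_1(\mathcal W)^i=\sum_{|\lambda|=i}f^\lambda S_\lambda(\mathcal W),
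\end{equation}
where $f^\lambda\ge1$ is the number of standard tableaux of shape $\lambda$. In
our convention $S_{(j)}(\mathcal F_k)=\sigma_j$. For example,
$d=S_{(m)}(\mathcal V)$, and therefore
\begin{equation}\label{DL}
DL^{n-1}=S_{(m)}(\mathcal V)+S_{(m-1,1)}(\mathcal V)\ge d .
\end{equation}

\begin{lem}\label{degrees}
Let $Z\subseteq Y$ be a subvariety of dimension $p$, and let $X_Z=\pi^{-1}(Z)$.
\begin{itemize}
\item[(i)] Both $L^{p+r-1}X_Z$ and $HL^{p+r-2}X_Z$ are at most $H^pZ$.
\item[(ii)] If $Z$ meets the dense open set $U$ where
$V_Y\to\mathcal P^{k-1}_Y(\mathcal V)$ is surjective, then
$L^{p+r-1}X_Z\ge(k-1)^p$.
\end{itemize}
In particular, $(k-1)^m\le d\le H^m$.
\end{lem}

\begin{proof}
The numbers in (i) are $S_{(p)}(\mathcal V)Z$ and $HS_{(p-1)}(\mathcal V)Z$, the
second being zero if $p=0$. So (i) follows from (\ref{schur}) and the nefness of
$H-D$.

For (ii), take coordinates $t_1,\dots,t_p$ at a smooth point of $Z\cap U$ and a
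local frame $e_1,\dots,e_r$ of $\mathcal V$. Each $t^\alpha e_i$ with
$|\alpha|\le k-1$ is the initial form of a section of $\mathcal V|_Z$. Products
of $a$ such sections have as initial forms all the $t^\alpha e^\beta$ with
$|\alpha|\le a(k-1)$ and $|\beta|=a$. Thus
\[\textstyle h^0(X_Z,\mathcal L^a)\ge\binom{a(k-1)+p}{p}\binom{a+r-1}{r-1},\]
and we compare leading coefficients in $a$.
\end{proof}

\noindent{\it Example 1.} Let $Y$ be arbitrary, and let
$\mathcal V=\mathcal U\otimes\mathcal M^k$, with $\mathcal U$ globally generated
and $\mathcal M$ very ample. Then $H^0(\mathcal V)$ generates
$\mathcal P^k_Y(\mathcal V)$, hence $\mathcal F_k$. Fix $1\le\ell\le n$ and take a
general subspace $V\subseteq H^0(\mathcal V)$ of dimension $r_k+\ell-1$. It
embeds $X$, because $r_k\ge r_2\ge2n+2$. By Kleiman's transversality theorem,
$s_k=r_k$ and $\Phi_k$ is empty or of codimension $\ell$. So (\ref{class})
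applies to scrolls of unbounded degree in a fixed $\mathbb P^N$, over every base.

\section{Foliations on the base}\label{foliations}

A numerical curve class on a smooth projective variety is \emph{movable} if it is
nonnegative on all effective divisors. Thus a divisor is pseudoeffective if and
only if it is nonnegative on all movable classes. Pushforward by a surjective
morphism preserves movability.

Let $\gamma$ be a movable class on $Y$, and measure degrees and slopes of sheaves
against $\gamma$. By \cite[Sections 2 and 4]{GKP}, torsion-free sheaves have
Harder--Narasimhan filtrations, and the extreme slopes $\mu_{\min}$ and
$\mu_{\max}$ are additive under reflexive tensor products. Denote by
\[\tau_1\le\tau_2\le\dots\le\tau_m\]
the slopes of the Harder--Narasimhan factors of $T_Y$, each repeated according to
its rank. Call $g\in\{1,\dots,m\}$ a \emph{break} if $g=m$ or
$\tau_g<\tau_{g+1}$. For a break $g$, let $\mathcal S_g\subset T_Y$ be the term
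of rank $m-g$ of the filtration. Then $\mathcal G_g=(T_Y/\mathcal S_g)^\vee$ is a
saturated subsheaf of $\Omega_Y$ of rank $g$, and
\begin{equation}\label{degG}
c_1(\mathcal G_g)\cdot\gamma=-(\tau_1+\dots+\tau_g).
\end{equation}

A foliation is a saturated subsheaf of $T_Y$ closed under the Lie bracket. If
$g<m$ is a break and $\tau_{g+1}>0$, then $\mathcal S_g$ is a foliation. Indeed,
the bracket induces a linear map
$\mathcal S_g\otimes\mathcal S_g\to T_Y/\mathcal S_g$, which vanishes since
$2\tau_{g+1}>\tau_g$. If $\tau_1>0$, then $Y$ is rationally connected, by a
theorem of Campana and P\u aun \cite[Theorem 1.1]{CP}.

A foliation $\mathcal S$ is a subbundle on an open set $Y^\circ$ whose complement
has codimension at least $2$, and its leaves are taken in $Y^\circ$. For a vector
bundle $\mathcal U$, let $\mathcal P^j_{\mathcal S}(\mathcal U)$ be the bundle on
$Y^\circ$ of $j$-jets of $\mathcal U$ along the leaves. It is an algebraic
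quotient of $\mathcal P^j_Y(\mathcal U)$, dual to the sheaf of operators of order
at most $j$ that differentiate only along $\mathcal S$. It is filtered with
quotients $S^i\mathcal S^\vee\otimes\mathcal U$, $0\le i\le j$.

\begin{lem}\label{wronskian}
For every foliation $\mathcal S$ of rank $p\ge1$, the class
$\frac pkL+D-w_pc_1(\mathcal S)$ is effective on $X$. Moreover,
\begin{equation}\label{c1}\textstyle
c_1(\mathcal F_k)=\nu_m\big(\frac mkL+D+w_mK_Y\big).
\end{equation}
\end{lem}

\begin{proof}
On $\pi^{-1}(Y^\circ)$, the bundle
$\pi^*\mathcal P^k_{\mathcal S}(\mathcal V)/(S^k\mathcal S^\vee\otimes\mathcal V')$
is a quotient of $\mathcal F_k$, and equals $\mathcal F_k$ if $\mathcal S=T_Y$.
It is generically generated by $V$, so its determinant has a nonzero section,
which extends to $X$. The bundle is filtered with quotients
$S^i\mathcal S^\vee\otimes\mathcal V$, for $i<k$, and
$S^k\mathcal S^\vee\otimes\mathcal L$. Now $S^i\mathcal S^\vee$ has rank
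$\binom{p+i-1}{i}$ and first Chern class $-\binom{p+i-1}{p}c_1(\mathcal S)$.
Adding up, the determinant has class
\[\textstyle \nu_pD-r\binom{p+k-1}{p+1}c_1(\mathcal S)+\binom{p+k-1}{k}L
-\nu_pc_1(\mathcal S)=\nu_p\big(\frac pkL+D-w_pc_1(\mathcal S)\big).\qedhere\]
\end{proof}

\begin{cor}\label{HA}
The class $n^2A-H$ is effective on $X$.
\end{cor}

\begin{proof}
By Lemma \ref{wronskian} with $k=2$, the class
$c_1(\mathcal F_2)=\binom{m+1}2L+(m+1)D+(n+2)K_Y$ is effective. By (\ref{A}), so is
\[\textstyle (n+2)A-rD=c_1(\mathcal F_2)+\big((n+2)(2n-r)-\binom{m+1}2\big)L .\]
Since $H=A+(m+1)D-(2n-r)L$, it remains to note that
$1+(m+1)(n+2)/r\le1+n(n+2)/2\le n^2$, as $n\ge3$.
\end{proof}

The next lemma applies along the leaves the method by which Ran and Clemens
\cite{RC} bound the degree of a Fano variety. The algebraicity of the leaves is
part of \cite[Theorem 1.1]{CP}. A crude degree bound is enough for our purpose.

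\begin{lem}\label{leaves}
Let $\mathcal S$ be a foliation of rank $p\ge1$ with
$\tau:=\mu_{\min}(\mathcal S)>0$. Then the Zariski closure $Z$ of any leaf has
dimension $p$, and
\[H^pZ\le2\,(2H\cdot\gamma/\tau)^p .\]
\end{lem}

\begin{proof}
Set $t=H\cdot\gamma/\tau>0$, fix $a\gg0$, and let $W=H^0(Y,aH)$. Let
$\mathcal K_0=W_Y$. For $j\ge1$, let $\mathcal K_j\subseteq W_Y$ be the saturated
subsheaf which on $Y^\circ$ is the kernel of the jet map to
$\mathcal P^{j-1}_{\mathcal S}(\mathcal O(aH))$. Then
$\mathcal K_j/\mathcal K_{j+1}$ embeds in
$(S^j\mathcal S^\vee)^{\vee\vee}\otimes\mathcal O(aH)$. So its rank $\rho_j$ is at
most $\binom{p+j-1}{j}$, and its degree is at most $\rho_j(at-j)\tau$.

The chain $(\mathcal K_j)$ is eventually constant. The sum of these degrees is
therefore the degree of a quotient of $W_Y$, which is nonnegative. With
$R=\sum\rho_j$, this gives $\sum j\rho_j\le atR$. Hence
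$\sum_{j>2at}\rho_j\le R/2$, and
\[\textstyle R\le2\sum_{j\le2at}\rho_j\le2\binom{\lfloor2at\rfloor+p}{p}.\]

All the jet maps have generic rank at most $R$, so they have rank at most $R$ at
every point of $Y^\circ$. A section whose jets along a leaf all vanish at one
point vanishes on that leaf. Thus the restriction map $W\to H^0(Z,aH)$, which is
surjective for $a\gg0$, has rank at most $R$. Since $Z$ is irreducible of
dimension at least $p$, both assertions follow on letting $a\to\infty$.
\end{proof}

\section{The case $\ell=1$: when $\Phi_k$ is a divisor}\label{divisor}

When $\ell=1$, the class of $\Phi_k$ is $c_1(\mathcal F_k)$. The following lower
bound for $c_1(\mathcal F_k)$ holds for every $N$, and it will also be used for
$\ell>1$. Set $\theta=\frac1{(m+1)(m+2)}$.

\begin{prp}\label{first}
There is a constant $C_1$, depending only on $n$, such that
\[\textstyle c_1(\mathcal F_k)-\nu_m\big(\frac1kL+\theta D\big)\]
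is pseudoeffective, unless $Y$ is rationally connected and $d\le C_1k^m$.
\end{prp}

\begin{proof}
Suppose that $X$ is not one of the exceptions. Let $\alpha$ be a movable class on
$X$, and set $\gamma=\pi_*\alpha$, $x=L\cdot\alpha$, $y=D\cdot\gamma$ and
$\tau^+=\max(\tau_1,0)$. We claim that, if $C_1$ is large enough in terms of $n$,
\begin{equation}\label{smalltau}
m\,w_m\tau^+\le\theta y .
\end{equation}
We may suppose that $\tau_1>0$. Then $Y$ is rationally connected, so
$H^m\ge d>C_1k^m$. Also $K_Y\cdot\gamma<0$, so $H\cdot\gamma\le(m+2)y$. Lemma
\ref{leaves} for $\mathcal S=T_Y$ gives
$k\tau_1\le2(m+2)(2/C_1)^{1/m}y$. As $w_m\le nk$, the claim follows.

Let $g$ be the number of indices $i$ with $\tau_i\le\tau^+$. It is a break. Set
$p=m-g\le m-1$ and $s=c_1(\mathcal S_g)\cdot\gamma\ge0$, so that
$-K_Y\cdot\gamma\le s+m\tau^+$. If $p\ge1$, then $\mathcal S_g$ is a foliation and
$w_p\ge w_{m-1}$, so Lemma \ref{wronskian} gives
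\[\textstyle w_{m-1}s\le\frac{m-1}kx+y .\]
This is also true if $p=0$, because then $s=0$. Since $r(k-1)\ge2$, we have
\[1-\frac{w_m}{w_{m-1}}=\frac{r(k-1)}{(m+1)(m+r(k-1))}\ge2\theta .\]
Therefore $w_ms\le\frac{m-1}kx+(1-2\theta)y$. Combining this with (\ref{c1}) and
(\ref{smalltau}), we obtain
\[\textstyle \frac1{\nu_m}c_1(\mathcal F_k)\cdot\alpha
\ge\frac mkx+y-w_ms-mw_m\tau^+\ge\frac1kx+\theta y .\qedhere\]
\end{proof}

Intersecting with $L^{n-1}$ and using (\ref{DL}) and $k\ge2$, we get, with the
same exceptions,
\begin{equation}\label{a1}
\sigma_1L^{n-1}\ge(1+2\theta)\,\frac{\nu_m}k\,d .
\end{equation}

\medskip
\noindent{\it Example 2.} Exceptions must be allowed. For $Y=\mathbb P^2$ and
$\mathcal V=\mathcal O(1)\oplus\mathcal O(2)$, the scroll $X\subset\mathbb P^8$
has $d=7$ and $\deg\Phi_2=3$ \cite[Example 5]{LMP2}, whereas $\nu_m/k=3/2$.

\medskip
\noindent{\it Example 3.} Let $Y=\mathbb P^{m-1}\times\mathbb P^1$ and
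$\mathcal V=\mathcal O(2,b)^{\oplus2}$ with $b\ge2$, so that $n=m+1$. Embed $X$ as
in Example 1, with $k=2$ and $\ell=1$. Let $h$ and $f$ be the hyperplane classes
of the two factors. Then $hL^m=\frac{(m-1)d}{2(m+1)}$ and
$fL^m=\frac d{(m+1)b}$, while (\ref{c1}) gives
\[\textstyle [\Phi_2]=\binom{m+1}2L+(4+m-m^2)h+2\big(b(m+1)-m-3\big)f .\]
As $b\to\infty$, the degree $d$ is unbounded and
\[\frac{\deg\Phi_2}d\longrightarrow\frac{2m(m+2)}{m+1}<4\cdot\frac{m+1}2 .\]
Thus for $k=2$ the coefficient $\frac{m+1}2$ in (\ref{intro}) is within a factor
$4$ of the best one that does not depend on $n$ and $\ell$. For $m\ge4$ the limit
is less than $\binom{m+1}2$. So the bound $\deg\Phi_2\ge\binom{m+1}2d$, proved in
\cite[Corollary 7]{LMP2} under a nefness hypothesis, fails without that
hypothesis in arbitrarily large degree.

\section{Effective divisors on $\mathbb P(\mathcal F_k)$}\label{effective}

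For $1\le g\le m$, let $\mathbb G_g\to X$ be the Grassmann bundle of rank $g$
quotients of $\Omega_X$, and let $\zeta$ be its Pl\"ucker class. The direct image
of $\mathcal O(b\zeta)$ on $X$ is the Schur power $\mathbb S_{(b^g)}\Omega_X$ of
the rectangular partition $(b,\dots,b)$ with $g$ parts. The first lemma transfers
effective divisors from $\mathbb G_g$ to $\mathbb P(\mathcal F_k)$. The use of
invariants of tensors to produce effective divisors goes back to Bogomolov
\cite{Bo}.

\begin{lem}\label{resultant}
Let $\mathcal G\subseteq\Omega_Y$ be a saturated subsheaf of rank $g\ge1$, and let
$B$ be a $\mathbb Q$-divisor on $X$ such that $\zeta-B$ is effective on
$\mathbb G_g$. Then
\[g(\xi-L)-(k-1)c_1(\mathcal G)-B\]
is effective on $\mathbb P(\mathcal F_k)$. One may take $B=c_1(\mathcal G)$.
\end{lem}

\begin{proof}
Consider vector spaces $G\subset E$ of dimensions $g$ and $n$, and let
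$T=S^{k-1}G\cdot E\subset S^kE$. Choose a basis $z_1,\dots,z_g$ of $G$. For
$\phi\in T^\vee$ and $\omega\in E$, define a form of degree $k-1$ in $g$ variables
by
\[\phi_\omega(x_1,\dots,x_g)=\phi\big((x_1z_1+\dots+x_gz_g)^{k-1}\omega\big).\]
Set $e=(k-1)^{g-1}$. The resultant of $g$ such forms has degree $e$ in each form.
It is multiplied by $\det^e$ under a linear substitution of the forms, and by
$\det^{e(k-1)}$ under a linear change of the variables. Let $b$ be a positive
multiple of $e$. Then
\[\operatorname{Res}(\phi_{\omega_1},\dots,\phi_{\omega_g})^{b/e}\]
has degree $bg$ in $\phi$. By the first fundamental theorem for $SL_g$, it is a
form of degree $b$ in the Pl\"ucker coordinates of
$\omega_1\wedge\dots\wedge\omega_g$. The powers
$(\omega_1\wedge\dots\wedge\omega_g)^b$ span
$\mathbb S_{(b^g)}E\subset S^b\wedge^gE$. So we obtain a linear map
\[\Theta\colon\mathbb S_{(b^g)}E\otimes(\det G)^{b(k-1)}\longrightarrow S^{bg}T,\]
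equivariant for the stabilizer of $G$ in $GL(E)$.

We show that $\Theta$ is injective. The stabilizer of $G$ contains a Borel
subgroup of $GL(E)$, and a nonzero kernel would contain a line stable under that
subgroup. As $\mathbb S_{(b^g)}E$ is an irreducible $GL(E)$-module, its only such
line is spanned by $(z_1\wedge\dots\wedge z_g)^b$. Choose $\phi$ with
$\phi((\sum x_iz_i)^k)=\sum x_i^k$. Then $\phi_{z_i}=x_i^{k-1}$, and the resultant
of these forms is $1$. So that line is not in the kernel.

Apply this construction to the fibers of $\pi^*\mathcal G\subset\Omega_X$, over the
open set where $\mathcal G$ is a subbundle. In view of (\ref{T}), we get an
injection
\[\mathbb S_{(b^g)}\Omega_X\otimes(\det\mathcal G)^{b(k-1)}\otimes\mathcal L^{bg}
\longrightarrow S^{bg}\mathcal T_k\subset S^{bg}\mathcal F_k .\]
It extends to an injection of sheaves on $X$, since the complement of that open
set has codimension at least $2$. For $b$ sufficiently divisible there is, by
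hypothesis, a nonzero map $\mathcal O(bB)\to\mathbb S_{(b^g)}\Omega_X$. Composing,
we get a nonzero section of $b\big(g(\xi-L)-(k-1)c_1(\mathcal G)-B\big)$.

Finally, the nonzero map $\pi^*\det\mathcal G\to\wedge^g\Omega_X$ shows that
$\zeta-c_1(\mathcal G)$ is effective.
\end{proof}

The next two lemmas supply a second choice of $B$.

\begin{lem}\label{grassmann}
There is a constant $c_0>0$, depending only on $n$, such that
$\zeta+(2g+1)L-\eta A$ is big on $\mathbb G_g$ for every rational $\eta$ with
\[0<\eta\le c_0\,\frac{A^gL^{n-g}}{A^n}.\]
\end{lem}

\begin{proof}
The bundle $\mathcal W=\Omega_X\otimes\mathcal L^2$ is a quotient of
$\Omega_{\mathbb P^N}(2)|_X$, so it is globally generated. Its first Chern class is
$A$, and its Pl\"ucker class $\zeta'=\zeta+2gL$ on $\mathbb G_g$ is nef. Let
$q=g(n-g)$ and $M=n+q=\dim\mathbb G_g$. By the degree formula for Grassmann bundles
\cite{KT}, the pushforward of $\zeta'^{\,q+i}$ to $X$ is
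\[\textstyle \sum_\lambda f^{\tilde\lambda}S_\lambda(\mathcal W),\qquad
\tilde\lambda=(\lambda_1+n-g,\dots,\lambda_g+n-g),\]
where $\lambda$ runs over the partitions of $i$ with at most $g$ parts. For
$i\le n$ we have $f^\lambda\le f^{\tilde\lambda}\le M!$.

We compare this with (\ref{schur}). For $i=g$ all partitions of $i$ occur, so
\[(\zeta'+L)^M\ge\zeta'^{\,q+g}L^{n-g}\ge A^gL^{n-g}.\]
On the other hand, since $A-L$ is nef,
\[(\zeta'+L)^{M-1}A\le\sum_{i=0}^{n-1}\binom{M-1}{q+i}M!\,A^{i+1}L^{n-1-i}
\le2^{M-1}M!\,A^n .\]
By Siu's inequality, it suffices to take $c_0\le(2^MM\cdot M!)^{-1}$ for all $g$.
\end{proof}

The following is an inequality of reverse Khovanskii--Teissier type; compare
\cite{LX}.

\begin{lem}\label{compare}
Let $1\le g\le m$, $p=m-g$ and $c>0$. Suppose that every point of a dense open
subset of $Y$ lies on a $p$-dimensional subvariety $Z$ with $H^pZ\le ck^p$. Then
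\[A^n\le C'(n,c)\,A^gL^{n-g},\]
where $C'(n,c)$ depends only on $n$ and $c$.
\end{lem}

\begin{proof}
The $p$-dimensional subvarieties of $H$-degree at most $ck^p$ form finitely many
irreducible families. One of them, say $\{Z_t\}_{t\in T}$, dominates $Y$. Let $Z$
be a general member, so that $X_Z$ has dimension $n-g\ge1$. Let $\kappa$ be the
least integer greater than $(2n+1)2^nc$. By (\ref{A}), the class $H+2nL-A$ is nef.
Using both parts of Lemma \ref{degrees} and $k\le2(k-1)$, we get
\begin{equation}\label{negative}
AL^{n-g-1}X_Z\le(2n+1)ck^p<\kappa(k-1)^p\le\kappa L^{n-g}X_Z .
\end{equation}

Let $g<i\le n$, and let $X_i$ be a general linear section of $X$ of dimension $i$.
The total space of the family $\{X_{Z_t}\}$ is irreducible and dominates $X$. By
Bertini's theorem, the preimage of $X_i$ in it is irreducible and dominates $X_i$
and $T$, and for general $t$ the intersection $X_i\cap X_{Z_t}$ is irreducible of
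dimension $i-g$. So a given effective divisor on $X_i$ does not contain
$X_i\cap X_{Z_t}$ for general $t$. If $A-\kappa L$ were big on $X_i$, it would
follow that $(A-\kappa L)L^{n-g-1}X_{Z_t}\ge0$, contradicting (\ref{negative}).
Siu's inequality on $X_i$ now gives
\[A^iL^{n-i}\le i\kappa\,A^{i-1}L^{n-i+1}.\]
Applying this for $i=n,\dots,g+1$, we may take $C'(n,c)=n!\,\kappa^n$.
\end{proof}

We can now prove the positivity of the osculating bundle. Nothing is assumed here
about $N$ or about the dimension of $\Phi_k$.

\begin{thm}\label{big}
Let $0<\delta<1$. There are constants $C_2$ and $\varepsilon>0$, depending only on
$n$ and $\delta$, such that for every $k\ge2$ and every $n$-dimensional scroll with
$s_k=r_k$, the class
\[\xi-(1-\delta)L-\varepsilon A\]
is pseudoeffective on $\mathbb P(\mathcal F_k)$, unless $Y$ is rationally connected
and $d\le C_2k^m$.
\end{thm}

\begin{proof}
Since $m<n$, we may let the constants depend on $m$ as well. Set
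$\varepsilon_{m+1}=1$. For $g=m,\dots,1$ in turn, set
$c_g=2(2n^2/\varepsilon_{g+1})^{m-g}$, choose a positive rational number
$\eta_g\le c_0/C'(n,c_g)$, and set
\[\varepsilon_g=\min\Big(\varepsilon_{g+1},\ \frac{\delta\eta_g}{8m}\Big).\]
Finally let $\varepsilon=\varepsilon_1$ and $C_2=2(2n^2/\varepsilon_1)^m$.

Suppose that the class in the statement is negative on a movable class $\beta$.
Since $\xi$ is effective and $0\le L\cdot\beta\le A\cdot\beta$, we have
$A\cdot\beta>0$, and we normalize so that $A\cdot\beta=1$. With $x=L\cdot\beta$,
our supposition reads
\begin{equation}\label{fail}
(\xi-L)\cdot\beta<\varepsilon-\delta x .
\end{equation}
Let $\gamma$ be the image of $\beta$ in $Y$, and use the notation of Section
\ref{foliations}. By Corollary \ref{HA}, we have $H\cdot\gamma\le n^2$.

First apply Lemma \ref{resultant} to $\mathcal G_g$, where $g$ is the smallest
break, with $B=c_1(\mathcal G_g)$. By (\ref{degG}), this gives
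$(\xi-L)\cdot\beta+k\tau_1\ge0$. Together with (\ref{fail}), we obtain
\begin{equation}\label{xbound}
\delta x\le k\tau_1+\varepsilon .
\end{equation}

We now prove, by descending induction on $g$, that
\begin{equation}\label{claim}
k\tau_g\ge\varepsilon_g\qquad(g=m,\dots,1).
\end{equation}
If $g$ is not a break, then
$k\tau_g=k\tau_{g+1}\ge\varepsilon_{g+1}\ge\varepsilon_g$. So let $g$ be a break,
and let $p=m-g$. We check that the hypothesis of Lemma \ref{compare} holds with
$c=c_g$. If $g=m$, we take for $Z$ the points of $Y$. If $g<m$, then
$\mu_{\min}(\mathcal S_g)=\tau_{g+1}\ge\varepsilon_{g+1}/k>0$ by induction. Hence
$\mathcal S_g$ is a foliation, and by Lemma \ref{leaves} the closures $Z$ of its
leaves have dimension $p$ and satisfy
\[H^pZ\le2(2n^2k/\varepsilon_{g+1})^p=c_gk^p .\]

By Lemmas \ref{compare} and \ref{grassmann}, the class $\zeta+(2g+1)L-\eta_gA$ is
big on $\mathbb G_g$. We may therefore apply Lemma \ref{resultant} to
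$\mathcal G_g$ with $B=\eta_gA-(2g+1)L$. Intersecting with $\beta$ gives
\[\eta_g\le g(\xi-L)\cdot\beta+(k-1)(\tau_1+\dots+\tau_g)+(2g+1)x .\]
Set $t=\max(k\tau_g,0)$. By (\ref{fail}) and (\ref{xbound}), the three terms on the
right are at most $g\varepsilon$, $gt$ and $(2g+1)(t+\varepsilon)/\delta$,
respectively. Thus $\eta_g\le4m(t+\varepsilon)/\delta$, and
\[t\ge\frac{\delta\eta_g}{4m}-\varepsilon\ge2\varepsilon_g-\varepsilon
\ge\varepsilon_g>0 .\]
This proves (\ref{claim}).

In particular $\tau_1\ge\varepsilon_1/k>0$. So $Y$ is rationally connected, and
Lemma \ref{leaves} for $\mathcal S=T_Y$ gives
$d\le H^m\le2(2n^2k/\varepsilon_1)^m=C_2k^m$.
\end{proof}

\section{The general case: the degree of $\Phi_k$}\label{general}

\begin{thm}\label{main}
For every $n$ there are constants $C,c>0$ with the following property. Let
$X\subset\mathbb P^N$ be a scroll of dimension $n$ and degree $d$ over a smooth
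variety $Y$ of dimension $m$, with $2\le m<n$. Let $k\ge2$, and suppose that $j_k$
has generic rank $r_k$, that $\ell=N+2-r_k\le n$, and that $\Phi_k$ is empty or of
codimension $\ell$. If $d>Ck^m$, or if $Y$ is not rationally connected, then
\begin{itemize}
\item[(i)] $\displaystyle \deg\Phi_k\ge\frac1m\binom{m+k-1}{k}\,d$;
\smallskip
\item[(ii)] $\displaystyle c\le\frac{\deg\Phi_k}{(K_X+2nL)^\ell L^{n-\ell}}
\le\Big(nk\binom{m+k-1}{m}\Big)^{\ell}$.
\end{itemize}
More generally, for arbitrary $N$ and any $1\le\ell\le n$ such that $\Phi_k$ is
empty or of codimension at least $\ell$, the same conclusions hold with
$\sigma_\ell L^{n-\ell}$ in place of $\deg\Phi_k$.
\end{thm}

\begin{proof}
By (\ref{class}), it suffices to prove the last statement. Choose $0<\delta<1$ with
$(1-\delta)^n\big(1+\frac2{n(n+1)}\big)\ge1$, so that
$(1-\delta)^n(1+2\theta)\ge1$. Let $C_2$ and $\varepsilon\le1$ be given by Theorem
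\ref{big}, and let $C=\max(C_1,C_2)$.

A general linear section $\Sigma\subseteq X$ of dimension $\ell$ is irreducible and
meets $\Phi_k$ in finitely many points. So $\mathcal F_k|_\Sigma$ is generically
generated on every curve in $\Sigma$, and is therefore nef. For $i+j\le\ell$, set
\[a_{j,i}=\sigma_jA^iL^{n-i-j}\ge0 .\]
If moreover $j\ge1$, consider on $\mathbb P(\mathcal F_k)$ the curve class
\[\beta=\xi^{r_k+j-2}A^iL^{n-i-j}.\]
This class is movable. Indeed, given a prime divisor $E$, we can choose $\Sigma$ so
that $E$ does not contain $\mathbb P(\mathcal F_k|_\Sigma)$. Then $E\cdot\beta$ is
the intersection of nef classes with an effective divisor on
$\mathbb P(\mathcal F_k|_\Sigma)$.

Intersecting the class of Theorem \ref{big} with $\beta$, we get
\begin{equation}\label{recursion}
a_{j,i}\ge(1-\delta)\,a_{j-1,i}+\varepsilon\,a_{j-1,i+1}.
\end{equation}
Keeping only the first term on the right, and then using (\ref{a1}), we find
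\[\sigma_\ell L^{n-\ell}=a_{\ell,0}\ge(1-\delta)^{\ell-1}a_{1,0}
\ge(1-\delta)^n(1+2\theta)\frac{\nu_m}k\,d\ge\frac{\nu_m}k\,d .\]
This is (i). Keeping only the second term in (\ref{recursion}), we find
$a_{\ell,0}\ge\varepsilon^\ell a_{0,\ell}$, which is the lower bound in (ii) with
$c=\varepsilon^n$.

For the upper bound, (\ref{schur}) applied to $\mathcal F_k|_\Sigma$ gives
$a_{\ell,0}\le c_1(\mathcal F_k)^\ell L^{n-\ell}$. The class $c_1(\mathcal F_k)$ is
nef on $\Sigma$, and by (\ref{A}) and (\ref{c1}) so is
\[\textstyle \nu_mw_mA-c_1(\mathcal F_k)
=\nu_m\big((w_m-1)D+(w_m(2n-r)-\frac mk)L\big).\]
Hence $a_{\ell,0}\le(\nu_mw_m)^\ell A^\ell L^{n-\ell}$, and $w_m\le nk$.
\end{proof}

Note that $A^\ell L^{n-\ell}\ge AL^{n-1}=2g(X)-2+(n+1)d$, where $g(X)$ is the
sectional genus. So (ii) also bounds $g(X)$ linearly in terms of $\deg\Phi_k$.

\begin{cor}\label{finite}
Fix $N$. Among the scrolls $X\subset\mathbb P^N$ over bases of dimension at least
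$2$ that satisfy the hypotheses of $(\ref{class})$ for some $k\ge2$, those with
$\deg\Phi_k\le\deg X$ lie in finitely many families. In particular, the uninflected
scrolls with $s_k=r_k$ and $N\le r_k+n-2$ lie in finitely many families.
\end{cor}

\begin{proof}
The inequality $r_k\le N+1$ leaves finitely many triples $(n,m,k)$. The coefficient
in Theorem \ref{main}(i) is at least $3/2$, so the scrolls in question have bounded
degree. Smooth subvarieties of $\mathbb P^N$ of bounded degree lie in finitely many
families.
\end{proof}

\begin{cor}\label{osculating}
Let $X\subset\mathbb P^N$ be a scroll with $s_k=r_k$, $\Phi_k=\emptyset$ and
$d>Ck^m$, where $N$ is arbitrary. Then the union of the $k$th osculating spaces of
$X$ has dimension $r_k+n-1$. The least $N'$ such that $X$ projects isomorphically
into $\mathbb P^{N'}$, with $j_k$ still of rank $r_k$ everywhere, is $r_k+n-1$.
\end{cor}

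\begin{proof}
The union is the image of the morphism $\mathbb P(\mathcal F_k)\to\mathbb P^N$
defined by $V$. By Theorem \ref{main} with $\ell=n$, we have
$\xi^{r_k+n-1}=\sigma_n>0$, so this morphism is generically finite onto its image.
The same applies to any projection as in the statement, whence $N'\ge r_k+n-1$.
Conversely, the center of a general projection to $\mathbb P^{r_k+n-1}$ misses the
union of the osculating spaces. It also misses the secant variety, which has
dimension at most $2n+1\le r_k+n-1$.
\end{proof}

\noindent{\it Remark.} It would be natural for Corollary \ref{osculating} to hold
with no condition on $d$. This would exclude all uninflected scrolls with $m\ge2$ in
the range of (\ref{class}). Example 2 shows that the condition cannot be dropped
from Theorem \ref{main}(i), so the scrolls of degree at most $Ck^m$ require a
different argument.

\begin{thebibliography}{LMP2}

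\bibitem[BF]{BF} E. Ballico and C. Fontanari, \emph{On the osculatory behaviour of
higher dimensional projective varieties}, arXiv:math/0406319.

\bibitem[Bo]{Bo} F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on
projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes
and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES
\textbf{129} (2019), 1--49; arXiv:1508.02456.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and
semistable sheaves}, Int. Math. Res. Not. (2016), 536--570; arXiv:1408.4308.

\bibitem[Hi]{Hi} G. H. Hitching, \emph{Quot schemes, Segre invariants, and
inflectional loci of scrolls over curves}, Geom. Dedicata \textbf{205} (2020),
1--19; arXiv:1812.00706.

\bibitem[KT]{KT} H. Kaji and T. Terasoma, \emph{Degree formula for Grassmann
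bundles}, J. Pure Appl. Algebra \textbf{219} (2015), 5426--5428; arXiv:1504.03400.

\bibitem[LMP1]{LMP1} A. Lanteri, R. Mallavibarrena and R. Piene, \emph{Inflectional
loci of scrolls}, Math. Z. \textbf{258} (2008), 557--564.

\bibitem[LMP2]{LMP2} A. Lanteri, R. Mallavibarrena and R. Piene, \emph{Inflectional
loci of scrolls II}, arXiv:1012.5015.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II},
Springer, Berlin, 2004.

\bibitem[LX]{LX} B. Lehmann and J. Xiao, \emph{Correspondences between convex
geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[Mo]{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[RC]{RC} Z. Ran and H. Clemens, \emph{A new method in Fano geometry}, Int.
Math. Res. Not. (2000), 527--549; arXiv:math/0001120.

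\end{thebibliography}

\end{document}
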